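\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\mm}{{\mathfrak m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\SU}{SU}
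\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Base schemes of generalized theta systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Murphy's law for the base scheme of the generalized theta system on moduli of vector bundles over any fixed complex curve of genus at least five. For bundles of non-integral slope it holds in every genus at least two. In particular, in large rank this scheme has generically non-reduced components.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected projective complex curve $C$ of genus $g\ge 2$. Let $\SU(r,\Lambda)$ be the moduli space of semistable bundles of rank $r$ and determinant $\Lambda$ on $C$, and let $\cL$ be the ample generator of its Picard group. We denote by $B(r,\Lambda)$ the base scheme of the \emph{generalized theta system} $|\cL|$. We show that these schemes satisfy Murphy's law in the sense of Vakil \cite{Va}. More precisely, fix $\mu\in\bbQ$ and assume that $g\ge 5$ or $\mu\notin\bbZ$. Then any given singularity type defined over $\bbZ$ occurs at a stable point of $B(r,\Lambda)$, as soon as $r$ is large enough and $\deg\Lambda=\mu r$ (Theorem \ref{main}). So in large rank the base scheme has generically non-reduced components, has embedded components, and has arbitrarily many components through a single stable point (Corollary \ref{pathologies}).

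The theorem comes from a comparison with Hilbert schemes. Let $M$ be the moduli space of the bundles whose theta divisors span $|\cL|$. For integral slope this is the Jacobian of $C$. To a subscheme $Z\subset M$ of codimension at least three without isolated or embedded closed points we attach a stable base point $E$. We prove that the deformations of $E$ as a base point map smoothly to the deformations of $Z$ in $M$ (Theorem \ref{transfer}).

The case of empty $Z$ gives information in every genus (Proposition \ref{components}):

\textit{Let $g\ge 2$. For every large $m$, and every $r$ large compared to $m$, the scheme $B(r,\cO_C)$ has a generically smooth component of codimension $gm^{g-1}r-g+1$. Hence the number of its components tends to infinity with $r$.}

The problem of describing the base locus goes back to Raynaud \cite{Ra}, who obtained the first base points from Fourier transforms of line bundles on the Jacobian; see the surveys \cite{Be}, \cite{Po2}. Further base points, and lower bounds for the dimension of the base locus, were found by Popa \cite{Po1}, Arcara \cite{Ar} and Schneider \cite{Sch}. Hein \cite{He} characterized base points by the existence of nonzero maps from Raynaud's bundles. Our Lemma \ref{kernel} is an infinitesimal counterpart of this characterization. As for the scheme structure, Pauly \cite{Pa} showed that for $g=2$ the scheme $B(4,\cO_C)$ consists of sixteen reduced points. As far as we know, it was open whether the base scheme is always reduced along the stable locus. We do not decide this for integral slope in genus $2$, $3$ and $4$.

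Here is the plan. Section 2 collects the facts that we use about singularity types, theta functions and general bundles. In Section 3 we turn coherent sheaves on $M$ into vector bundles on $C$. Section 4 compares base schemes with Hilbert schemes of $M$. In Section 5 we realize all singularities on these Hilbert schemes and draw the conclusions.

\section{A reminder about singularity types, theta functions and general bundles}

We work over $\bbC$. The letter $A$ always denotes a local Artin $\bbC$-algebra with maximal ideal $\mm_A$ and residue field $\bbC$. For a fixed variety $X$, such as $C$ or $M$, we put $X_A=X\times\operatorname{Spec}A$. Deformations are flat over $A$. A \emph{small extension} is a surjection $A\to A'$ with one-dimensional kernel $(t)$. Our reference for deformation theory is \cite{Se}.

Two complete local noetherian $\bbC$-algebras have the same \emph{singularity type} if they become isomorphic after adjoining finitely many formal variables to each of them. This defines the type of a scheme at a closed point, and the type of a deformation functor which has a hull. A smooth morphism of such functors preserves the type. Recall that a morphism of deformation functors is smooth if it is surjective on tangent spaces and injective on compatible obstruction spaces. A type is \emph{defined over $\bbZ$} if it is the type of $W_\bbC$ at a closed point, for some scheme $W$ of finite type over $\bbZ$.

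\begin{theo}[{\cite[Main Theorem 1.1]{Va}}]\label{vakil}
Every singularity type defined over $\bbZ$ is the type of $\Def(S)$ for a smooth connected projective surface $S$ with ample canonical bundle.
\end{theo}

Let $\omega$ be the canonical bundle of $C$. For coherent sheaves $S,T$ on $C$ the number $\chi(S,T)=\dim\Hom(S,T)-\dim\Ext^1(S,T)$ is given by
\begin{equation}\label{RR}
\chi(S,T)=\rk S\deg T-\rk T\deg S-(g-1)\rk S\rk T.
\end{equation}
We write $\mu(S)$ for the slope of a bundle, and $\mu_{\max}(S)$, $\mu_{\min}(S)$ for its extreme Harder--Narasimhan slopes.

From now on we fix $\mu\in\bbQ$ and put
$$\nu=\mu-g+1=e/k,\qquad k\ge 1,\quad \gcd(e,k)=1.$$
Let $M$ be the moduli space of stable bundles of rank $k$ and degree $e$ on $C$. It is a smooth connected projective variety of dimension $k^2(g-1)+1$. Let $\cU$ be a universal bundle on $C\times M$, and let $p,q$ be the projections to $C$ and $M$. For a sheaf $S$ on $C$ put
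$$\delta(S)=\deg S-\mu\rk S.$$
Then $\chi(F,S)=k\delta(S)$ for $F\in M$. Formula \eqref{RR} remains true with $\delta$ in place of $\deg$.

Let $E_A$ be a vector bundle on $C_A$. There is a map of vector bundles
\begin{equation}\label{complex}
\partial_A\colon \cK^0_A\to\cK^1_A
\end{equation}
on $M_A$ which computes $Rq_*(\cU^\vee\otimes p^*E_A)$ universally, that is, also after tensoring with any sheaf on $M_A$. If $E_A$ has slope $\mu$, the two bundles have equal ranks.

\begin{defi}
Let $E$ be a stable bundle of slope $\mu$ such that $\Hom(F,E)\ne 0$ for all $F\in M$. We denote by $\sB_E\subset\Def(E)$ the closed subfunctor of those deformations $E_A$ for which $\det\partial_A=0$.
\end{defi}

\begin{prop}\label{basefunctor}
Let $E$ be as above, of rank $r\ge 2$, and let $\Lambda$ be any line bundle of degree $\mu r$. Then $B(r,\Lambda)$ has the singularity type of $\sB_E$ at some stable point.
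\end{prop}

\begin{proof}
Twisting by a line bundle of degree zero induces an automorphism of $M$. So we may twist $E$ and assume that $\det E=\Lambda$.

For each $F\in M$ the determinant of the fibre of \eqref{complex} at $F$ defines a section $\theta_F$ of $\cL$, see \cite{DN}. These sections span $H^0(\SU(r,\Lambda),\cL)$. This is strange duality in level one, proved in \cite{BNR} for $k=1$ and in \cite{MO} in general. Since $M$ is reduced, a deformation $E_A$ with constant determinant gives an $A$-point of $B(r,\Lambda)$ exactly when $\det\partial_A=0$.

Every deformation of $E$ is uniquely a tensor product of a deformation with constant determinant and a deformation $\eta_A$ of $\cO_C$. Twisting by $\eta_A$ induces an automorphism of $M_A$, so it preserves the condition $\det\partial_A=0$. Thus $\sB_E$ is the product of the formal neighbourhood of $E$ in $B(r,\Lambda)$ and the smooth functor $\Def(\cO_C)$.
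\end{proof}

We also need a well-known dimension count (compare \cite{La}).

\begin{lemma}\label{general}
Let $P$ be a very general stable bundle of rank $\rho$ and of any given degree. At each point $S\subset P$ with $\rk S=i$ the Quot scheme of $P$ has dimension
$$\chi(S,P/S)=i\,\delta(P)-\rho\,\delta(S)-i(\rho-i)(g-1).$$
In particular, this number is nonnegative for every subsheaf $S\subset P$.
\end{lemma}

\begin{proof}
Since $\Ext^2$ vanishes on $C$, the stack of exact sequences $0\to S\to P\to T\to 0$ with fixed numerical invariants is smooth of dimension $-\chi(S,S)-\chi(T,T)-\chi(T,S)$. The stack of stable bundles $P$ is irreducible of dimension $-\chi(P,P)$. Hence the fibre over a general $P$ is empty or has pure dimension $\chi(S,T)$. There are countably many choices of the numerical invariants.
\end{proof}

\section{Raynaud-like bundles}

We use two contravariant functors between sheaves on $C$ and on $M$. On line bundles over the Jacobian the functor $\Psi$ below is Raynaud's construction \cite{Ra}; see also \cite{He}. Our use of high twists is similar to that in \cite{AK}.

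For a vector bundle $E_A$ on $C_A$ put
$$\Phi(E_A)=R^1q_*\bigl(\cU\otimes p^*(E_A^\vee\otimes\omega)\bigr)=\coker\partial_A^\vee.$$
The second equality is relative Serre duality. The functor $\Phi$ commutes with base change. It takes a short exact sequence of bundles $0\to E'\to E\to E''\to 0$ to an exact sequence $\Phi(E'')\to\Phi(E)\to\Phi(E')\to 0$. The fibre of $\Phi(E)$ at $F\in M$ is $\Hom(F,E)^\vee$.

\begin{defi}
A coherent sheaf $\cF$ on $M$ is \emph{acyclic} if $H^i(M,\cU_x^\vee\otimes\cF)=0$ for all $x\in C$ and $i>0$. For a deformation $\cF_A$ of an acyclic sheaf put
$$\Psi(\cF_A)=\bigl(p_*(\cU^\vee\otimes q^*\cF_A)\bigr)^\vee.$$
\end{defi}

By cohomology and base change, $\Psi(\cF_A)$ is a vector bundle on $C_A$ which deforms $\Psi(\cF)$, and $\Psi$ preserves short exact sequences. There are natural isomorphisms
\begin{equation}\label{adj}
\Hom(\Phi(E_A),\cF_A)=H^0(\cU^\vee\otimes p^*E_A\otimes q^*\cF_A)=\Hom(\Psi(\cF_A),E_A).
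\end{equation}
The first one holds since both sides are the space of sections of $\ker(\partial_A\otimes\cF_A)$. The second one is the projection formula. We call maps that correspond under \eqref{adj} \emph{adjoint}. Let $\varepsilon\colon\Phi\Psi(\cF_A)\to\cF_A$ be adjoint to the identity of $\Psi(\cF_A)$.

Fix an ample line bundle $\cO_M(1)$.

\begin{prop}\label{twist}
Let $\cF$ be a coherent sheaf on $M$. For all large $m$ the sheaf $\cF(m)$ is acyclic and has the following properties.

(1) The map $\varepsilon\colon\Phi\Psi(\cF(m))\to\cF(m)$ is an isomorphism.

(2) Every nonzero subsheaf $S\subset\Psi(\cF(m))$ has $\delta(S)<0$.
\end{prop}

\begin{proof}
By Serre's theorems for the morphism $p$, for large $m$ the sheaf $\cF(m)$ is acyclic and all the sheaves $\cU_x^\vee\otimes\cF(m)$ are globally generated.

(1) Let $\cU_1,\cU_2$ be the two pullbacks of $\cU$ to $C\times M\times M$. Let $\cG$ be the first direct image of $\cU_1\otimes\cU_2^\vee\otimes\omega$ on $M\times M$. We claim that $\cG\simeq\cO_\Delta$, where $\Delta$ is the diagonal. By relative duality, maps from $\cG$ to a sheaf $\mathcal N$ correspond to maps $\cU_1\to\cU_2\otimes\mathcal N$. In particular, the fibre of $\cG$ at $(F,F')$ is $\Hom(F,F')^\vee$. So $\cG$ is a line bundle on a closed subscheme $T$ with $T_{\rm red}=\Delta$. Over $T$ the tautological map $\cU_1\to\cU_2\otimes\cG$ is nonzero on each fibre, hence is an isomorphism. As $M$ is a fine moduli space, $T=\Delta$. The identity of $\cU$ trivializes $\cG$, and the claim follows.

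Let $\pi_1,\pi_2\colon M\times M\to M$ be the projections. By acyclicity and flat base change, $\Phi\Psi(\cF(m))$ is the first direct image of $\cU_1\otimes\cU_2^\vee\otimes\omega\otimes\pi_2^*\cF(m)$ on the first copy of $M$. We compute it by pushing forward to $M\times M$ first. For large $m$ the two resulting sheaves have no higher direct images under $\pi_1$. Hence
$$\Phi\Psi(\cF(m))\simeq\pi_{1*}(\cG\otimes\pi_2^*\cF(m))\simeq\cF(m).$$
A surjective endomorphism of a coherent sheaf is invertible, so it is enough to see that $\varepsilon$ is surjective. For $F\in M$ the skyscraper sheaf $\cO_F$ satisfies $\Psi(\cO_F)=F$. The dual of the fibre of $\varepsilon$ at $F$ is the map
$$\Psi\colon\Hom(\cF(m),\cO_F)\to\Hom(F,\Psi(\cF(m))).$$
It is injective because $\cU_x^\vee\otimes\cF(m)$ is globally generated.

(2) Let $G$ be a very general stable bundle of rank $3k$ and degree $3e-1$. By Lemma \ref{general}, a nonzero quotient bundle of $G$ of rank $i\le k$ has slope at least
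$$\mu(G)+(g-1)\Bigl(1-\frac{i}{3k}\Bigr)\ge\nu-\frac1{3k}+\frac23>\nu.$$
So $\Hom(G,F)=0$, or equivalently $H^1(F^\vee\otimes G\otimes\omega)=0$, for all $F\in M$. Thus $Rq_*(\cU^\vee\otimes p^*(G\otimes\omega))$ is a vector bundle $\cV$ in degree zero. For large $m$ we get
$$\Hom(G,\Psi(\cF(m)))^\vee=H^1\bigl(C,\Psi(\cF(m))^\vee\otimes G\otimes\omega\bigr)=H^1(M,\cV\otimes\cF(m))=0.$$
Hence $\chi(G,S)\le 0$ for every nonzero $S\subset\Psi(\cF(m))$. This means that $\mu(S)\le\mu(G)+g-1<\mu$.
\end{proof}

\begin{lemma}\label{mumin}
Let $\cF$ be an acyclic sheaf without nonzero subsheaves of finite length. Then every nonzero quotient bundle of $\Psi(\cF)$ has slope greater than $\nu$.
\end{lemma}

\begin{proof}
Otherwise $\Psi(\cF)$ has a stable quotient $S$ with $\mu(S)\le\nu$. By \eqref{adj} there is a nonzero map $\Phi(S)\to\cF$. But $\Hom(F,S)=0$ for $F\in M$ unless $F\simeq S$. So $\Phi(S)$ has finite length, a contradiction.
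\end{proof}

\section{Base points attached to subschemes}

Throughout this section $Z\subset M$ is a closed subscheme of codimension at least three, such that $\cO_Z$ has no nonzero subsheaves of finite length. We allow $Z$ to be empty. Choose $L=\cO_M(m)$ with $m$ so large that Proposition \ref{twist} applies to $I_Z$, $\cO_M$ and $\cO_Z$. Put
$$K=\Psi(L|_Z),\qquad R=\Psi(L),\qquad Q=\Psi(I_Z\otimes L).$$
These bundles form an exact sequence
$$0\to K\to R\to Q\to 0.$$
By Proposition \ref{twist} we have $\Phi(Q)=I_Z\otimes L$. Hence
\begin{equation}\label{homQ}
\dim\Hom(F,Q)=1\quad\text{for all } F\in M\setminus Z.
\end{equation}
Also the number $c=-\delta(Q)$ is positive. We first complete $Q$ to a stable bundle of slope $\mu$.

\begin{prop}\label{completion}
For every large multiple $r$ of $k$ there is an exact sequence of vector bundles
$$0\to Q\to E\to P\to 0,$$
with $E$ of rank $r$ and slope $\mu$, such that

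(1) $E$ is stable;

(2) $\Hom(K,P)=0$;

(3) $\dim\Hom(F,E)=1$ for all $F$ outside a closed subset of codimension at least two in $M$.
\end{prop}

\begin{proof}
Let $P$ be a very general stable bundle of rank $\rho=r-\rk Q$ and degree $\mu r-\deg Q$, so that $\delta(P)=c$. Let $E$ be given by a general class $\xi\in\Ext^1(P,Q)$.

(1) Suppose that $E'\subset E$ is a nonzero proper subbundle with $\delta(E')\ge 0$. Put $Q'=E'\cap Q$. Let $S$ be the image of $E'$ in $P$, and let $i=\rk S$. By Proposition \ref{twist}(2) we have $S\ne 0$ and
\begin{equation}\label{deltas}
\delta(S)\ge-\delta(Q')\ge 0.
\end{equation}
Lemma \ref{general} gives
$$\rho\,\delta(S)\le ic-i(\rho-i)(g-1).$$
It follows that $i\ge\rho-c$ and $\delta(S)\le c$, and that $\delta(S)=c$ only if $i=\rho$. If $Q'=Q$, then \eqref{deltas} forces $i=\rho$, so $E'=E$. Therefore $Q''=Q/Q'$ is a vector bundle of rank $j\ge 1$. The existence of $E'$ implies that $\xi$ lies in the kernel of the surjection
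$$\Ext^1(P,Q)\to\Ext^1(S,Q'').$$
By \eqref{deltas} we have $-\delta(Q'')=c+\delta(Q')\ge c-\delta(S)$. So this kernel has codimension at least
$$-\chi(S,Q'')=ij(g-1)-i\,\delta(Q'')+j\,\delta(S)\ge i(g-1)+i\bigl(c-\delta(S)\bigr).$$

Now we count the pairs $(S,Q')$. They have finitely many numerical types. By Lemma \ref{general} the sheaf $S$ depends on at most $i(c-\delta(S))$ parameters. Since $-c\le\delta(Q')\le 0$, the subbundle $Q'$ depends on at most $b$ parameters, where $b$ depends only on $Q$. Thus the classes $\xi$ for which $E$ is not stable lie in a subset of codimension at least $\rho-c-b$. This is positive for large $r$.

(2) By Lemma \ref{general}, every subsheaf $S\subset P$ of rank $i>0$ satisfies
\begin{equation}\label{smallsub}
\mu(S)\le\nu+\frac{c+i(g-1)}{\rho}.
\end{equation}
The image of a nonzero map $K\to P$ has rank at most $\rk K$. Its slope is at least $\mu_{\min}(K)$, which exceeds $\nu$ by Lemma \ref{mumin}. For large $r$ this contradicts \eqref{smallsub}.

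(3) A nonzero proper quotient bundle of any $F\in M$ has slope at least $\nu+1/k^2$. By \eqref{smallsub}, for large $r$ every nonzero map $F\to P$ is therefore injective. Let $T$ be the open part of the Quot scheme of $P$ formed by the subsheaves $S\subset P$ whose isomorphism class lies in $M\setminus Z$. By Lemma \ref{general},
$$\dim T\le\chi(S,P)-\chi(S,S)=kc+\dim M-1.$$
A subsheaf $S\in T$ lifts to $E$ exactly when $\xi$ is killed by the surjection $\Ext^1(P,Q)\to\Ext^1(S,Q)$. By \eqref{homQ} the target has dimension $kc+1$. Hence for general $\xi$ the subsheaves which lift form a subset $T_\xi\subset T$ of dimension at most $\dim M-2$.

Let $F\in M\setminus Z$. If $\Hom(F,E)$ is larger than the line $\Hom(F,Q)$, then some map $F\to E$ induces an injection $F\to P$. So $F$ lies in the image of $T_\xi$. This proves (3).
\end{proof}

Fix $E$ as in Proposition \ref{completion}. Denote by $\sigma$ the composition $R\to Q\to E$. It has kernel $K$ and cokernel $P$. Its adjoint is the composition
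$$s\colon\Phi(E)\twoheadrightarrow\Phi(Q)=I_Z\otimes L\hookrightarrow L.$$

\begin{lemma}\label{kernel}
A deformation $E_A$ of $E$ lies in $\sB_E(A)$ if and only if there are a deformation $L_A$ of $L$ and a map $s_A\colon\Phi(E_A)\to L_A$ which lifts $s$. The pair $(L_A,s_A)$ is then unique up to isomorphism.
\end{lemma}

\begin{proof}
A map $\Phi(E_A)\to L_A$ is the same as a map $L_A^{-1}\to\cK_A^0$ which is killed by $\partial_A$. Put $U=M\setminus Z$. If $s_A$ exists, it makes $L_A^{-1}$ a line subbundle of $\cK^0_A$ over $U_A$. So $\det\partial_A$ vanishes on $U_A$, and hence on $M_A$.

Conversely, assume that $\det\partial_A=0$. Near a point of $U$ choose bases of $\cK^0_A$ and $\cK_A^1$ such that, modulo $\mm_A$, the first basis vector of $\cK_A^0$ generates $L^{-1}$. Write the $n\times n$ matrix $\partial_A$ as $(v,D)$, where $v$ is its first column. Then $v\equiv 0$ modulo $\mm_A$. Let $D^*$ be the row of signed maximal minors of $D$, and consider the complex of free modules
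\begin{equation}\label{HB}
0\to\cO^{n-1}\xrightarrow{\ D\ }\cO^n\xrightarrow{\ D^*\ }\cO.
\end{equation}
By Proposition \ref{completion}(3), the reduction of $D$ has rank $n-1$ outside codimension two. So the reduction of \eqref{HB} is exact by the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}. The terms of \eqref{HB} are flat over $A$, so \eqref{HB} itself is exact, by induction on the length of $A$.

Now $D^*v=\pm\det\partial_A=0$. Hence $v=Dw$ for a unique vector $w$, and $w\equiv 0$ modulo $\mm_A$. Therefore $\ker\partial_A$ is freely generated by $(1,-w)$. We have shown that over $U_A$ the kernel of $\partial_A$ is a line subbundle of $\cK^0_A$ which deforms $L^{-1}|_U$.

As $Z$ has codimension at least three, the restriction $H^i(M,\cO_M)\to H^i(U,\cO_U)$ is bijective for $i\le 1$ and injective for $i=2$. So every deformation of $L|_U$ extends to a deformation of $L$. Thus there is $L_A$ with $L_A^{-1}|_{U_A}=\ker\partial_A|_{U_A}$. Maps between vector bundles on $M_A$ extend uniquely across $Z$. This gives $s_A$, and shows that $L_A^{-1}=\ker\partial_A$ on all of $M_A$. The same equality holds for any other pair $(L_A,s_A)$, since it holds over $U_A$. Uniqueness follows.
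\end{proof}

For $E_A\in\sB_E(A)$ put $R_A=\Psi(L_A)$. Let $\sigma_A\colon R_A\to E_A$ be adjoint to $s_A$. It is a deformation of $\sigma$.

\begin{lemma}\label{rank}
The kernel $K_A$, the image $Q_A$ and the cokernel $P_A$ of $\sigma_A$ are vector bundles which deform $K$, $Q$ and $P$.
\end{lemma}

\begin{proof}
We use induction on the length of $A$. Let $A\to A'$ be a small extension with kernel $(t)$, and assume the statement for $\sigma_{A'}$. Then locally on $C$, in suitable bases, $\sigma_A$ has the block form
$$\begin{pmatrix}1&0\\0&t\tau\end{pmatrix},$$
where the identity block has size $\rk Q$.

The local matrices $\tau$ define a global homomorphism $K\to P$. Indeed, lift a local section $a$ of $K$ to $K_{A'}$, and then to a section $\tilde a$ of $R_A$. We have $\sigma_A(\tilde a)=tb$ for a unique section $b$ of $E$, and $\tau(a)$ is the image of $b$ in $P$. It does not depend on the lifts, because $t\mm_A=0$ and $\sigma(R)$ dies in $P$. By Proposition \ref{completion}(2) we get $\tau=0$, and the statement for $\sigma_A$ follows.
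\end{proof}

Define a closed subscheme $Z_A\subset M_A$ by requiring that the image of $s_A$ be $I_{Z_A}\otimes L_A$. By Lemma \ref{kernel} it depends only on $E_A$ and is compatible with base change.

\begin{lemma}\label{flat}
The subscheme $Z_A$ is a flat deformation of $Z$. Moreover, $Q_A\simeq\Psi(I_{Z_A}\otimes L_A)$ as deformations of $Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{rank} and the naturality of \eqref{adj}, the map $s_A$ is the composition of the surjection $\Phi(E_A)\to\Phi(Q_A)$ and the map $u\colon\Phi(Q_A)\to L_A$ adjoint to $R_A\to Q_A$. Modulo $\mm_A$ the map $u$ is the inclusion $I_Z\otimes L\to L$. Its target is flat over $A$. By the local criterion of flatness, $u$ is injective and has flat cokernel. So $Z_A$ is flat and $\Phi(Q_A)\simeq I_{Z_A}\otimes L_A$. The adjoint of this isomorphism is a map of vector bundles $\Psi(I_{Z_A}\otimes L_A)\to Q_A$. It reduces to the identity of $Q$, so it is an isomorphism.
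\end{proof}

We can now state the comparison theorem.

\begin{theo}\label{transfer}
The rule $E_A\mapsto Z_A$ is a smooth morphism from $\sB_E$ to the functor of embedded deformations of $Z$ in $M$. Consequently, for every large multiple $r$ of $k$ and every $\Lambda$ of degree $\mu r$, the singularity type of $\Hilb(M)$ at $Z$ occurs at a stable point of $B(r,\Lambda)$.
\end{theo}

\begin{proof}
Let $A\to A'$ be a small extension and $E_{A'}\in\sB_E(A')$. Let $Z_A$ be any deformation of $Z$ which lifts $Z_{A'}$. The Picard scheme of $M$ is smooth, so $L_{A'}$ has a lift $L_A$. Put $Q_A=\Psi(I_{Z_A}\otimes L_A)$. This bundle lifts $Q_{A'}$ by Lemma \ref{flat}.

By Lemma \ref{rank} the bundle $E_{A'}$ is an extension of $P_{A'}$ by $Q_{A'}$. Since $H^2$ vanishes on $C$, the bundle $P_{A'}$ has a lift $P_A$, and the map
$$H^1(P_A^\vee\otimes Q_A)\to H^1(P_{A'}^\vee\otimes Q_{A'})$$
is surjective. So $E_{A'}$ lifts to an extension $E_A$ of $P_A$ by $Q_A$.

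The adjoint of the inclusion $Q_A\to E_A$ is a map $\Phi(E_A)\to I_{Z_A}\otimes L_A$. It is surjective by Nakayama's lemma, and its composition with the inclusion into $L_A$ lifts $s$. By Lemma \ref{kernel} we have $E_A\in\sB_E(A)$, and the subscheme attached to $E_A$ is $Z_A$. This proves smoothness. The last assertion follows from Proposition \ref{basefunctor}.
\end{proof}

\section{Realization of singularities and counting components}

It remains to find singular points on $\Hilb(M)$. In Vakil's results on Hilbert schemes the ambient variety is a projective space, whereas $M$ is given to us. We move his surfaces into $M$ by the standard device of passing to very ample divisors, which is also used in \cite{Va}.

For a morphism $f\colon X\to M$ from a smooth projective variety, let $\Def(X/M)$ be the functor of deformations of the pair $(X,f)$ with $M$ fixed. If $f$ is a closed embedding, this is the functor of embedded deformations of $X$ in $M$.

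\begin{lemma}\label{divisor}
Let $X$ be smooth, connected and projective, of dimension at least three, and let $f\colon X\to M$ be a morphism. Assume that $N=\omega_X\otimes f^*H$ is ample for some line bundle $H$ on $M$. Then for large $a$ and every smooth $Y\in|N^a|$ the functors $\Def(X/M)$ and $\Def(Y/M)$ have the same singularity type. Moreover, $Y$ is connected and $\omega_Y\otimes f^*H$ is ample.
\end{lemma}

\begin{proof}
The divisor $Y$ is connected since it is ample, and $\omega_Y\otimes f^*H=N^{a+1}|_Y$ by adjunction. By Serre duality and Serre vanishing, for large $a$ we have
$$H^1(X,N^a)=0,\qquad H^2(X,T_X(-Y))=0,\qquad H^1(X,f^*T_M(-Y))=0.$$
Let $\mathsf D$ be the functor of deformations of the diagram $Y\subset X\to M$ with $M$ fixed. We check that it is smooth over both functors. Let $A\to A'$ be a small extension with kernel $(t)$, and let $Y_{A'}\subset X_{A'}\to M$ be an element of $\mathsf D(A')$.

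Suppose first that a lift $f_A\colon X_A\to M$ is given. Then $N_A=\omega_{X_A/A}\otimes f_A^*H$ deforms $N$. The line bundle $\cO(Y_{A'})\otimes N_{A'}^{-a}$ deforms $\cO_X$, so it is the exponential of a class in $H^1(X,\mm_{A'}\cO_{X_{A'}})$. By \cite[Th\'eor\`eme 5.5]{De} the modules $H^i(X,\cO_{X_A})$ are free and commute with base change. So this class lifts to $A$, and hence so does $\cO(Y_{A'})$. The equation of $Y_{A'}$ lifts because $H^1(X,N^a)=0$. Thus $\mathsf D\to\Def(X/M)$ is smooth.

Suppose now that a lift $Y_A\to M$ is given. Since $H^2(X,T_X(-Y))=0$, the pair $Y_{A'}\subset X_{A'}$ lifts to a pair $Y_A\subset X_A$, by the costability theorem \cite[Section 3.4.5]{Se}. The given maps from $X_{A'}$ and $Y_A$ to $M$ agree on $Y_{A'}$. So they glue to a map from the closed subscheme $X_{A'}\cup Y_A$ of $X_A$. Its ideal is $tI_{Y_A}\simeq\cO_X(-Y)$, which has square zero. The obstruction to extending the map to $X_A$ lies in $H^1(X,f^*T_M(-Y))=0$. Thus $\mathsf D\to\Def(Y/M)$ is smooth.
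\end{proof}

\begin{prop}\label{hilb}
Assume that $\dim M\ge 5$. Then every singularity type defined over $\bbZ$ is the type of $\Hilb(M)$ at a smooth connected surface $Z\subset M$.
\end{prop}

\begin{proof}
By Theorem \ref{vakil} the given type is that of $\Def(S)$, for a surface $S$ with ample canonical bundle. Put $n=\dim M$ and $X_0=S\times M$. We have $H^0(S,T_S)=0$. By the K\"unneth formula, the map $H^i(S,T_S)\to H^i(X_0,T_{X_0/M})$ is bijective for $i=1$ and injective for $i=2$. Hence $\Def(S)\to\Def(X_0/M)$ is smooth.

Choose $H$ such that $\omega_M\otimes H$ is ample. Apply Lemma \ref{divisor} $n$ times, each time to a general member of a very ample system. We obtain smooth connected varieties
$$X_0\supset X_1\supset\dots\supset X_n.$$
The last one is a surface, and $\Def(X_n/M)$ has the given type.

We check that $X_n\to M$ is a closed embedding. Let $W_i$ be the scheme of subschemes of length two in the fibres of $X_i\to M$. Then $\dim W_0=n+4$. A subscheme of length two imposes two conditions on a very ample system. So $W_{i+1}$ is empty or has dimension at most $\dim W_i-2$. As $n+4-2n<0$, the scheme $W_n$ is empty. Thus the proper map $X_n\to M$ has fibres of length at most one, and is a closed embedding. Take its image for $Z$.
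\end{proof}

\begin{theo}\label{main}
Let $C$ be a smooth connected projective complex curve of genus $g\ge 2$ and let $\mu\in\bbQ$. Assume that $g\ge 5$ or $\mu\notin\bbZ$. Then for each singularity type defined over $\bbZ$ there is $r_0$ with the following property. If $r\ge r_0$ and $\Lambda$ is a line bundle of degree $\mu r$, then $B(r,\Lambda)$ has this singularity type at a stable point.
\end{theo}

\begin{proof}
The assumption says exactly that $\dim M=k^2(g-1)+1\ge 5$. The surface $Z$ from Proposition \ref{hilb} has codimension at least three. It is smooth, so $\cO_Z$ has no nonzero subsheaves of finite length. Now apply Theorem \ref{transfer}.
\end{proof}

\begin{cor}\label{pathologies}
Let $C$ and $\mu$ be as in Theorem \ref{main}, and let $n\ge 1$. For large $r$ and $\deg\Lambda=\mu r$, the stable part of $B(r,\Lambda)$ has

(1) a generically non-reduced irreducible component;

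(2) an embedded component;

(3) a point where the completed local ring has at least $n$ minimal primes.
\end{cor}

\begin{proof}
Take the types at the origin of the algebras
$$\bbC[x]/(x^2),\qquad \bbC[x,y]/(x^2,xy),\qquad \bbC[x_1,\dots,x_n]/(x_1\cdots x_n).$$
The three properties are unchanged when formal variables are adjoined. By excellence, the first two can be read off from the completed local ring.
\end{proof}

The components through a point in (3), and in the corresponding statement of the introduction, are thus components of the formal germ. Our last result concerns global components and has no restriction on the genus.

\begin{prop}\label{components}
Let $g\ge 2$. For every large $m$ there is $r_0$ such that for all $r\ge r_0$ the scheme $B(r,\cO_C)$ has a generically smooth irreducible component of codimension
$$gm^{g-1}r-g+1$$
in $\SU(r,\cO_C)$. In particular, the number of different dimensions of its components tends to infinity with $r$.
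\end{prop}

\begin{proof}
After twisting by a line bundle we may take $\mu=g-1$, so that $M$ is the Jacobian. Let $\cO_M(1)$ be a principal polarization given by the theta divisor, with class $\theta$. We apply Section 4 with $Z=\emptyset$ and $L=\cO_M(m)$. Then $Q=R$.

Normalize $\cU$ to be trivial on a fibre of $p$. Then $c_1(\cU)^2=-2\eta\theta$, where $\eta$ is the class of a point of $C$. The Grothendieck--Riemann--Roch theorem gives $\rk R=m^g$ and $\deg R=gm^{g-1}$, as in \cite{Ra}.

By Theorem \ref{transfer} the functor $\sB_E$ is smooth. We compute its tangent space $T$. The rule $E_A\mapsto L_A$ gives a linear map $T\to H^1(M,\cO_M)$. It is surjective, since the lift $L_A$ in the proof of Theorem \ref{transfer} was arbitrary. By Lemma \ref{kernel} and \eqref{adj}, its kernel consists of the first order deformations of the inclusion $R\subset E$ with $R$ fixed. These are classified by $H^1$ of the sheaf of endomorphisms of $E$ that kill $R$, that is, by $\Ext^1(P,E)$. We have $\Hom(P,E)=0$ because $E$ is simple. Hence $\dim T=g-\chi(P,E)$.

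The dimension of $\Def(E)$ is $1-\chi(E,E)$. So $\sB_E$ has codimension
$$1-g-\chi(R,E)=1-g+r\deg R=gm^{g-1}r-g+1$$
in $\Def(E)$. By the proof of Proposition \ref{basefunctor}, the base scheme is smooth of the same codimension at the corresponding point.
\end{proof}

\begin{remark}
For integral slope and $g\le 4$ the variety $M$ contains no surfaces of codimension at least three, so our proof of Theorem \ref{main} does not apply. Theorem \ref{transfer} still holds. For $g=4$ it shows that the base schemes have every singularity type that the Hilbert scheme of the Jacobian has at a Cohen--Macaulay curve.
\end{remark}

\end{document}
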